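\documentclass[11pt]{article}
\usepackage[hmargin=1.2in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Contracting and Morphing Graphs on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show how to morph between any two isomorphic shortest-path embeddings of an $n$-vertex planar graph on the sphere in $O(n)$ steps, each of which moves all vertices along great circles through one pair of antipodal points. The number of steps is optimal, and no edge ever bends. The morph can be computed in $O(n^2\log n)$ time, or $O(n^2)$ time for 2-connected graphs. This solves a problem of Erickson and Howard [SoCG 2025]; the best previous algorithm took exponential time. We also prove that a triangulation is \emph{sinkable}, meaning that it can be morphed along longitudes into the southern hemisphere, if and only if a certain nonnegative matrix has spectral radius less than~$1$. This criterion removes the non-singularity assumption from Erickson and Howard's $O(n^{\omega/2})$-time sinking algorithm and confirms three of their conjectures. Finally, we refute two others. In particular, we describe a triangulation with twelve vertices that has no sinkable rotation.
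\end{abstract}

\section{Introduction}

To \emph{morph} a graph drawing is to move its vertices continuously, keeping every edge geodesic and never creating a crossing. Cairns~\cite{cairns-plane} showed in 1944 that equivalent triangulations of the plane can always be morphed into each other. His proof contracts an edge and recurses twice, so it uses exponentially many steps. Alamdari et al.~\cite{alamdari} reduced the number of steps to $O(n)$ for all planar straight-line drawings and proved that this bound is tight, and Klemz~\cite{klemz} showed how to compute these steps in nearly quadratic time. Morphing algorithms have since been developed for the flat torus~\cite{torus} and for hyperbolic surfaces~\cite{hyperbolic}.

\subsection{Earlier Work on the Sphere}

Cairns~\cite{cairns-sphere} also proved that morphs exist between isomorphic triangulations of the sphere, again by an argument that takes exponential time to carry out. Later algorithms try to push the drawing into a hemisphere, where central projection turns the problem into a planar one. Awartani and Henderson~\cite{ah} do this for triangulations that satisfy a shelling condition, and Kobourov and Landis~\cite{kl} for projections of inscribed convex polyhedra.

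The closest work to ours is by Erickson and Howard~\cite{eh}. They call a triangulation \EMPH{sinkable} if its vertices can be morphed along longitudes into the open southern hemisphere, and \EMPH{floatable} if the same is true for the northern hemisphere. They decide sinkability in $O(n^{\omega/2})$ time, where $\omega$ is the matrix-multiplication exponent, provided that a certain linear system is non-singular. They conjecture that every triangulation has a sinkable rotation, and they propose a morphing strategy based on that conjecture. Unconditionally, they morph 3-connected graphs in $O(n)$ steps if each edge may bend once. They leave efficient morphing without bends as an open problem.

A recent preprint of Cerf~\cite{cerf} announces that the space of triangulations of the sphere with a given combinatorial type is homeomorphic to $SO(3)\times\R^{2n-3}$. That argument takes Cairns's theorem as an input and does not bound the complexity of a morph; we do not use it.

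\subsection{Our Results}

Our main result, proved in Section~\ref{S:morph}, is that any two isomorphic shortest-path embeddings of a planar graph are connected by a morph with $O(n)$ steps and no bends (Theorem~\ref{T:main}). We assume neither connectivity nor general position. If the two embeddings are triangulations with convex faces, we can keep all faces convex throughout (Theorem~\ref{T:full}). A linear number of steps is necessary in the worst case (Theorem~\ref{T:lower}).

The algorithm uses Cairns's edge contractions, and it undoes them as Alamdari et al.\ do in the plane. The obstacle to this approach, identified in \cite[Section~7]{eh}, is that contracting the \emph{same} edge in two drawings requires convexifying a spherical quadrilateral. We avoid that problem by treating the two drawings separately. Each follows its own sequence of contractions, and each is morphed to \emph{some} convex polyhedron. From there, one step leads to the plane.

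In Section~\ref{S:sink}, we characterize sinkability by a spectral radius, and we prove that sinkable and floatable triangulations are the same. We obtain an unconditional $O(n^{\omega/2})$-time sinking algorithm, along with Conjectures 7.2, 7.3, and 7.4 of~\cite{eh}. (Numbers refer to the August 2025 version of that paper.)

In Section~\ref{S:bad}, we show that sinking a rotation could not have solved the morphing problem. We construct a twisted icosahedron with no sinkable rotation, which refutes \cite[Conjecture~2.4]{eh}. We also construct unsinkable triangulations with arbitrarily short edges, which refutes \cite[Conjecture~7.1]{eh}. Section~\ref{S:open} lists what remains open.

\section{Background and Preliminary Results}

\subsection{Coordinates and Steps}

We represent a point of the sphere by any nonzero vector on its ray, and we write $[a,b,c]$ for the determinant of three vectors. In an \EMPH{embedding}, every edge is a great-circular arc of length less than~$\pi$. Two embeddings of a graph are \EMPH{isomorphic} if an orientation-preserving homeomorphism of the sphere carries one to the other. A \EMPH{morph} is a continuous family of embeddings. All running times are for the real RAM.

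A \EMPH{step} with \EMPH{axis} $p\in\R^3$ is a morph of the form
\[
v_i(t)=v_i+t\lambda_i p,\qquad 0\le t\le 1,
\]
where the $\lambda_i$ are real numbers. These are the \emph{rotated longitudinal morphs} of~\cite{eh}. During a step, every determinant $[v_i,v_j,v_k]$ is an affine function of~$t$. A morph that moves a single vertex along a segment is a step. So is a shear $x\mapsto x+t\ell(x)p$, where $\ell$ is a linear form with $\ell(p)=0$. By Gaussian elimination, any rotation can therefore be performed in $O(1)$ steps.

\subsection{Full Triangulations}

A \EMPH{triangulation} is an embedding of a maximal planar graph with at least four vertices. It is \EMPH{full} if every face $(a,b,c)$, listed counterclockwise, is \EMPH{positive}, meaning $[a,b,c]>0$. In other words, every face is a convex triangle.

\begin{lemma}\label{L:cover}
Divide an oriented sphere into triangles, allowing parallel edges, and assign vectors to the vertices so that every triangle is positive. If the resulting spherical triangles have total area $4\pi$, or cover some open set exactly once, then they form a full triangulation. In particular, a continuous motion of a full triangulation that keeps all faces positive is a morph.
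\end{lemma}

\begin{proof}
The induced map to the unit sphere is a local homeomorphism away from the vertices, so it is a branched covering. Either hypothesis says that its degree is~$1$, so it is a homeomorphism. There are no parallel edges, because they would have the same image. Finally, the degree is constant during a continuous motion.
\end{proof}

The next lemma adapts the method of Fournier and Montuno~\cite{fm}, as does \cite[Lemma~2.5]{eh} for 3-connected graphs.

\begin{lemma}\label{L:extend}
Let $F$ be a face of an arbitrary embedding $\Gamma$. In $O(n^2)$ time, we can extend $\Gamma$ to a full triangulation by adding edges and five vertices, one of which lies in~$F$. No edge is subdivided.
\end{lemma}

\begin{proof}
Choose the north pole in $F$, so that both poles avoid $\Gamma$ and the vertices have distinct longitudes. Add three isolated vertices on new longitudes, less than $\pi$ apart in cyclic order. From every vertex, extend a wall north and south to the first edge or pole. The walls and edges cut the sphere into convex cells of angular width less than~$\pi$. In each cell, join the two vertices that generate its walls, unless they are already adjacent. Then add both poles as vertices, and join each pole to every vertex whose wall reaches it.

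The faces at the poles are now convex triangles. Every other face is bounded by an original edge $e$ and by the path formed by the joins in the cells along one side of~$e$. Such a face is a simple polygon within the longitudes of~$e$, so it lies in an open hemisphere. We triangulate it by projecting it centrally to a plane.
\end{proof}

\subsection{Planar Tools}

A planar morph is \emph{unidirectional} if all vertices move at constant speeds along parallel lines. Performed in the plane $z=-1$, such a morph is a step with a horizontal axis. We use two results about planar drawings.

\begin{theorem}[Alamdari et al.~\cite{alamdari}, Klemz~\cite{klemz}]\label{T:planar}
Two planar straight-line drawings of an $n$-vertex graph with the same faces, outer face, and nesting of components are connected by $O(n)$ unidirectional morphs. These can be computed in $O(n^2\log n)$ time, or $O(n^2)$ time if the graph is 2-connected.
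\end{theorem}

\begin{theorem}[Tutte~\cite{tutte}, Floater~\cite{floater}]\label{T:tutte}
Draw a maximal planar graph with straight edges, so that one face is a nondegenerate triangle and every other vertex is a convex combination of all its neighbors with positive coefficients. Then the drawing is a planar embedding, and that face is the outer face.
\end{theorem}

\section{Morphing}\label{S:morph}

The \EMPH{kernel} of a cycle $Q=(w_1,\dots,w_k)$ is the open convex cone
\[
K(Q)=\{q : [q,w_i,w_{i+1}]>0\text{ for all }i\},
\]
with indices modulo~$k$. We call $w_1$ a \EMPH{guard} of $Q$ if every triangle in its \EMPH{fan} $(w_1,w_i,w_{i+1})$, $1<i<k$, is positive, and similarly for the other vertices. In a full triangulation, the \EMPH{star} of a vertex is the union of its incident faces, and its \EMPH{link} is the counterclockwise cycle of its neighbors. Every vertex lies in the kernel of its link and can move freely there.

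\subsection{Finding a Contraction}

Contractions of the following kind are the basis of Cairns's proof~\cite{cairns-sphere}. We give a self-contained derivation.

\begin{lemma}\label{L:guard}
Let $u$ be a vertex of degree $k\le5$ in a full triangulation. If no three neighbors of $u$ lie on a great circle, and the star of $u$ has area at most $2\pi$, then the link of $u$ has a guard.
\end{lemma}

\begin{proof}
Number the link $w_0,\dots,w_{k-1}$, and abbreviate $w_i$ to $i$ inside determinants. Call $i$ \emph{convex} if $[i-1,i,i+1]>0$ and \emph{reflex} otherwise. We first observe:
\begin{equation}\label{E:left}
\text{for every $i$, there is an index $j$ with }[j,i,i+1]>0.
\end{equation}
Otherwise, the open hemisphere $\{x:[x,i,i+1]>0\}$ contains $u$ and misses the link, so it lies in the star. Some link vertex lies strictly outside its closure, so the star has area greater than~$2\pi$.

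If $k=3$, then \eqref{E:left} says that every vertex is a guard. If $k=4$, it says that no two reflex vertices are adjacent. Then two opposite vertices are convex, and the other two are guards. So assume $k=5$. We use Cramer's identity
\begin{equation}\label{E:cramer}
[b,c,d]\,a-[a,c,d]\,b+[a,b,d]\,c-[a,b,c]\,d=0.
\end{equation}

Suppose that three consecutive vertices $1,2,3$ are reflex. Then \eqref{E:left} gives $[023]>0$ and $[412]>0$. Applying the linear form $[u,\cdot,2]$ to identity \eqref{E:cramer} for $w_0,w_1,w_2,w_3$ yields
\[
[123]\,[u02]=[023]\,[u12]-[012]\,[u23]>0,
\]
so $[u02]<0$. Symmetrically, $[u24]<0$. Thus the angle at $u$ from $w_0$ to $w_2$ exceeds~$\pi$, and so does the angle from $w_2$ to $w_4$. This is impossible.

If two adjacent vertices $2,3$ are reflex, then $1$ and $4$ must be convex, and \eqref{E:left} gives $[023]>0$. Hence $0$ is a guard.

In the remaining case, we can renumber so that $0$, $2$, and $3$ are convex. Then $1$ is a guard if $[134]>0$, and $4$ is a guard if $[124]>0$. If both determinants were negative, \eqref{E:cramer} would express a positive combination of $w_1,w_2$ as a positive combination of $w_3,w_4$, and two edges would cross.
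\end{proof}

\begin{lemma}\label{L:contract}
Let $\Gamma$ be a full triangulation with $n\ge5$ vertices. After at most ten steps that keep $\Gamma$ full, some vertex $u$ of degree at most~$5$ has a guard in its link. Replacing the star of $u$ by the fan of this guard gives a full triangulation with $n-1$ vertices. All of this takes $O(n)$ time.
\end{lemma}

\begin{proof}
Euler's formula gives $\sum_v(6-\deg v)=12$, so at least four vertices have degree at most~$5$. If these vertices were pairwise adjacent, there would be exactly four, all of degree~$3$, and $n$ would be~$4$. So two of them are nonadjacent. Move their neighbors slightly, one at a time, so that no three of these neighbors lie on a great circle. The two stars have disjoint interiors, so one has area at most~$2\pi$. Lemma~\ref{L:guard} applies to its center~$u$.

Now slide $u$ along a segment to a guard $w_1$. All faces remain positive until $u$ arrives. In the limit, the two faces incident to the edge $uw_1$ have area zero, and the other faces at $u$ become the fan. The total area is still $4\pi$, so Lemma~\ref{L:cover} applies.
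\end{proof}

\subsection{Tracking a Kernel}

To undo a contraction, we keep the deleted vertex close to its guard. The next lemma is a spherical counterpart of the conversion of pseudomorphs to morphs in~\cite{alamdari}. Given a cycle $Q=(w_1,\dots,w_k)$ of an embedding, call a vector $d$ \EMPH{admissible} if
\[
f(d):=[d,w_1,w_2]>0\qquad\text{and}\qquad g(d):=[d,w_k,w_1]>0.
\]
The form $g$ is a negative multiple of $f$ only if the two edges of $Q$ at $w_1$ overlap, so admissible vectors always exist. If $w_1$ is a guard and $d$ is admissible, then $w_1+\e d\in K(Q)$ for all small $\e>0$.

\begin{lemma}\label{L:track}
Let $Q$ be a cycle of length at most~$5$ in an embedding that undergoes a morph with $m$ steps, and suppose that $w_1$ is a guard of $Q$ at all times. Let $d$ be admissible at the end of the morph. For all sufficiently small $\e>0$, there is a moving point that stays in $K(Q)$, moves linearly and parallel to the axis during each step, and ends at $w_1+\e d$. It can be computed in $O(m)$ time.
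\end{lemma}

\begin{proof}
Consider one step, with axis~$p$, and a fixed line $L=d_0+\R p$. We claim that $L$ contains an admissible vector either at all times or at none. The forms $f$ and $g$ vary during the step, but the numbers $f(p)$ and $g(p)$ do not. There are three cases.

If $f(p)g(p)>0$, then $L$ always contains an admissible vector.

If $f(p)g(p)<0$, then $L$ contains an admissible vector if and only if
\[
f(d_0)g(p)-f(p)g(d_0)=[w_1,w_2,w_k]\,[w_1,p,d_0]
\]
has the same sign as $g(p)$. The second factor is constant. If the first factor vanished, $g$ would be a multiple of~$f$, and the multiple would be negative, which is impossible. So the sign never changes.

If $f(p)g(p)=0$, then $L$ contains an admissible vector if and only if each form that vanishes at $p$ is positive at~$d_0$. Suppose $f(p)=0$. Then $w_1$ and $w_2$ move within the plane that they span, and they remain independent, so $f$ changes only by a positive factor. The same argument applies to~$g$. This proves the claim.

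Working backward from $d$, we can now choose an admissible vector at the start of every step, so that consecutive choices differ by a multiple of the axis. Interpolate them linearly to obtain $d(t)$, and let $q(t)=w_1(t)+\e d(t)$. For small $\e$, the point $q$ lies in the kernel at both ends of every step; this amounts to $O(m)$ linear conditions on~$\e$. Because $q$ moves parallel to the axis, the determinants $[q,w_i,w_{i+1}]$ are affine during each step, so they stay positive.
\end{proof}

\subsection{Reaching a Convex Polyhedron}

Call a triangulation \EMPH{convex} if its vertex vectors are the vertices of a simplicial convex polyhedron that contains the origin in its interior and whose facets project to the faces.

\begin{theorem}\label{T:convex}
Every full triangulation can be morphed through full triangulations to a convex triangulation in at most $11(n-4)$ steps. The morph can be computed in $O(n^2)$ time.
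\end{theorem}

\begin{proof}
A full triangulation with four vertices is already convex, so assume $n\ge5$. Apply Lemma~\ref{L:contract} to obtain a vertex $u$, its link $Q$ with guard $w_1$, and the contracted triangulation~$\Gamma'$. Recursively morph $\Gamma'$ to a convex triangulation, with polyhedron~$P'$. The fan triangles are faces of~$\Gamma'$, so $w_1$ remains a guard of $Q$ throughout this morph.

We next find a convex position for~$u$, by the beneath-beyond argument familiar from inductive proofs of Steinitz's theorem (see, for example,~\cite{dg}). The outer normals of the facets of $P'$ at $w_1$ are the extreme rays of a pointed cone, in cyclic order. The fan facets form a proper interval in this order. So some vector $d$ has positive inner product with their normals, and negative inner product with the normals of the other facets at~$w_1$. For small $\e>0$, the point $w_1+\e d$ is beyond the fan facets and beneath all other facets of~$P'$. Adding this point to the convex hull replaces the fan by a cone over~$Q$. The result is a convex triangulation of the original graph. In particular, $d$ is admissible.

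Let $q(t)$ be the moving point that Lemma~\ref{L:track} provides for this~$d$. Both $u$ and $q(0)$ lie in the convex cone $K(Q)$, so one step moves $u$ to $q(0)$. Then we perform the recursive morph, with $u$ following $q(t)$. All faces stay positive, so this motion is a morph by Lemma~\ref{L:cover}. Each level of recursion adds at most eleven steps and takes $O(n)$ time.
\end{proof}

Convex triangulations are easy to push into a hemisphere, as already observed in~\cite{kl,eh}.

\begin{corollary}\label{C:south}
Let $v$ be any vertex of a full triangulation. In $O(n^2)$ time, we can compute a morph through full triangulations, with $O(n)$ steps, that takes $v$ into the open northern hemisphere and all other vertices into the open southern hemisphere.
\end{corollary}

\begin{proof}
Morph to a convex triangulation, and let $\ell$ be a linear form whose unique maximum on the polyhedron is at~$v$. Translate the polyhedron by $-(1-\e)v$. This is one step, during which the origin stays in the interior. For small $\e>0$, the form $\ell$ is then positive at $v$ and negative at all other vertices. A rotation finishes the morph.
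\end{proof}

\subsection{The Complete Morph}

\begin{theorem}\label{T:main}
Any two isomorphic embeddings of an $n$-vertex planar graph on the sphere are connected by a morph with $O(n)$ steps. The morph can be computed in $O(n^2\log n)$ time, or $O(n^2)$ time if the graph is 2-connected.
\end{theorem}

\begin{proof}
Let $F_0$ and $F_1$ be corresponding faces of the two embeddings $\Gamma_0$ and $\Gamma_1$. Use Lemma~\ref{L:extend} to extend each $\Gamma_i$ to a full triangulation with a new vertex $v_i$ in~$F_i$. The two extensions need not be isomorphic. Apply Corollary~\ref{C:south} to each, and discard the added vertices and edges. Each $\Gamma_i$ now lies in the open southern hemisphere, and $F_i$ contains the northern hemisphere. The central projections of the two embeddings to the plane $z=-1$ therefore have the same faces, outer face, and nesting. Theorem~\ref{T:planar} connects them.
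\end{proof}

Erickson and Howard \cite[Section~7]{eh} also ask for efficient morphs in which every intermediate triangulation is full.

\begin{theorem}\label{T:full}
Any two isomorphic full triangulations are connected by a morph through full triangulations that has $O(n)$ steps and can be computed in $O(n^2)$ time.
\end{theorem}

\begin{proof}
Let $v$ be a vertex of degree at most~$5$ in the common graph~$G$, and apply Corollary~\ref{C:south} to both triangulations. We obtain two equivalent drawings of the 2-connected graph $G-v$ in the plane $z=-1$. Connect them using Theorem~\ref{T:planar}. The faces that avoid $v$ stay positive, so it remains only to move~$v$.

Let $Q$ be the link of $v$ in reverse order. The faces at $v$ are positive if and only if $-v\in K(Q)$. At all times, $Q$ is the positively oriented outer boundary of the planar drawing. It is a simple polygon with at most five vertices, so it has a triangulation by diagonals, and every such triangulation is a fan. Thus $Q$ always has a guard.

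Within one step, the times at which a given vertex is a guard form a relatively open interval. So we can cut each step into at most five steps, each with a fixed guard. For each of these, Lemma~\ref{L:track} provides a trajectory for $-v$ inside $K(Q)$. We connect these trajectories to each other, and to the initial and final positions of $-v$, by steps that move only $-v$ within the convex cone $K(Q)$. All faces stay positive, so Lemma~\ref{L:cover} applies.
\end{proof}

\subsection{A Matching Lower Bound}

As in the planar lower bound of Alamdari et al.~\cite{alamdari}, we force a path to unwind. On the sphere, we measure its winding conformally.

\begin{theorem}\label{T:lower}
There are pairs of isomorphic full triangulations such that every morph between them has $\Omega(n)$ steps, even if a step may move each vertex vector linearly in its own direction.
\end{theorem}

\begin{proof}
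Identify the plane $z=-1$ with $\mathbb C$. For $0\le\gamma\le\pi/3$, place vertices
\[
v_{k,j}=3^{-k}e^{i(k\gamma+2\pi j/3)},\qquad 1\le k\le m,\quad j\in\mathbb Z_3.
\]
Join $v_{k,j}$ to $v_{k,j+1}$, and join both of these vertices to $v_{k+1,j}$. Add a vertex $a$ at the north pole adjacent to the outermost triangle, and a vertex $b$ at the south pole adjacent to the innermost triangle. The result is a full triangulation $\Gamma_\gamma$ with $3m+2$ vertices, whose isomorphism type does not depend on~$\gamma$.

Given any embedding of this graph, map the sphere to the Riemann sphere by a M\"obius transformation that sends $a$ to $\infty$ and $b$ to~$0$. Let $\Theta$ be the total change of argument along the path $v_{1,0},v_{2,0},\dots,v_{m,0}$. This quantity is well defined and varies continuously during a morph. It is $0$ for $\Gamma_0$ and $\pm(m-1)\pi/3$ for $\Gamma_{\pi/3}$.

We have $\Theta\in\pi\mathbb Z$ exactly when $a,b,v_{1,0},v_{m,0}$ lie on a common circle. The times during one step at which this happens form a semialgebraic set of constant description complexity. That set has $O(1)$ components, and $\Theta$ is constant on each. So each step changes $\Theta$ by $O(1)$.
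\end{proof}

\section{Sinking}\label{S:sink}

We say that $\Gamma$ is \EMPH{sinkable from} a pole $p$ if some morph of the form $v_i+\lambda_i(t)p$ ends with every vertex in the hemisphere $\langle x,p\rangle<0$. Sinkability is the case $p=(0,0,1)$.

\begin{lemma}\label{L:order}
If $\Gamma$ is sinkable from $p$, then there are numbers $h_i>0$ such that
\[
h_i>ah_j+bh_k
\]
whenever $jk$ is an edge and $v_i=av_j+bv_k-sp$ with $a,b,s>0$.
\end{lemma}

\begin{proof}
During the morph, $v_i-av_j-bv_k$ remains a multiple of~$p$. It never vanishes, since $v_i$ would then lie on the edge $jk$. So we can take $h_i=-\langle v_i,p\rangle$ at the end of the morph.
\end{proof}

\subsection{Characterization}

For the rest of this section, $p=(0,0,1)$ and, as in~\cite{eh}, the triangulation $\Gamma$ is \EMPH{generic}: no great circle through the poles contains two vertices. Write $v_i=(u_i,z_i)$ with $u_i\in\R^2$. If one face contains both poles, then all the $u_i$ lie in an open half-plane, and a shear sinks or floats~$\Gamma$. So we assume that the poles lie in distinct faces, whose vertex sets we call $N$ and~$S$.

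Each vertex $i\notin N$ lies directly south of the opposite edge $jk$ of exactly one incident face, its \EMPH{down-face}. We have $u_i=A_{ij}u_j+A_{ik}u_k$ for unique positive coefficients. Setting all other entries to zero defines a nonnegative $n\times n$ matrix~$A$, whose rows in $N$ vanish. Symmetrically, each vertex $i\notin S$ lies directly north of the opposite edge of its \EMPH{up-face}, and these faces define a matrix~$B$. Every non-polar face is the up-face or down-face of one vertex. These faces are all positive exactly when
\begin{equation}\label{E:ineq}
z<Az\ \text{ outside }N\qquad\text{and}\qquad z>Bz\ \text{ outside }S.
\end{equation}
For any other solution $z'$ of \eqref{E:ineq}, linear interpolation from $z$ to $z'$ is a morph \cite[proof of Lemma~2.1]{eh}.

Let $\rho$ denote spectral radius, and let $\mathbf 1_N$ be the indicator vector of~$N$. The linear system of \cite[Theorem~5.3]{eh}, written for $g=-z'$, is
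\begin{equation}\label{E:system}
g=Ag+\mathbf 1_N.
\end{equation}

\begin{theorem}\label{T:spectral}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ is sinkable.
\item[(b)] $\rho(A)<1$.
\item[(c)] System \eqref{E:system} has a unique solution $g$, and this solution is positive.
\end{enumerate}
If they hold, then $g\le Bg$ outside~$S$.
\end{theorem}

\begin{proof}
If (a) holds, Lemma~\ref{L:order} gives a positive vector $h$ with $Ah<h$, which implies~(b).

If (b) holds, then $g=\sum_{m\ge0}A^m\mathbf 1_N$ is the unique solution. Since $u=Au$ outside~$N$, we have $\|u_i\|\le g_i\max_{j\in N}\|u_j\|$, so $g$ is positive. Conversely, (c) gives $Ag\le g$ and hence $\rho(A)\le1$. By the Perron--Frobenius theorem $\rho(A)$ is an eigenvalue, so uniqueness rules out equality.

Finally, assume (b) and (c). Define $A^\e$ as follows. For each $i\notin N$, give weight $\e$ to every neighbor of~$i$, and express $u_i-\e\sum_{l\sim i}u_l$ in terms of the two other vertices of its down-face, adding those coefficients to their weights. The rows in $N$ remain zero. For small $\e>0$, every neighbor of a vertex outside $N$ has positive weight, $u=A^\e u$ outside~$N$, and $A^\e$ is close to~$A$. So $g^\e=(I-A^\e)^{-1}\mathbf 1_N$ is positive and tends to $g$ as $\e\to0$.

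The points $q_i=u_i/g^\e_i$ satisfy
\[
q_i=\sum_j\frac{A^\e_{ij}\,g^\e_j}{g^\e_i}\;q_j\qquad(i\notin N),
\]
and the coefficients on the right sum to~$1$. By Theorem~\ref{T:tutte}, the $q_i$ define a planar embedding with outer face~$N$. Thus the vectors $(u_i,-g^\e_i)$ define a triangulation in the southern hemisphere. It has the same orientation as~$\Gamma$, because in both triangulations the boundary of $N$ runs eastward with the face to its north. Hence $z'=-g^\e$ satisfies \eqref{E:ineq}, which proves~(a). Letting $\e\to0$ gives $g\le Bg$ outside~$S$.
\end{proof}

In particular, if system \eqref{E:system} is singular, then $\Gamma$ is not sinkable. This is \cite[Conjecture~7.4]{eh}.

\begin{corollary}
For every generic triangulation, we can compute a step that sinks it, or decide that it is not sinkable, in $O(n^{\omega/2})$ time.
\end{corollary}

\begin{proof}
The support of $I-A$ is planar. So nested dissection with fast matrix multiplication solves \eqref{E:system} in this time, unless it meets a zero pivot~\cite{lrt,ay}. If $\rho(A)<1$, every principal submatrix of $I-A$ is non-singular, so no pivot vanishes. We may therefore reject if we meet a zero pivot or if $g$ is not positive. Otherwise, for large $C$, the vector $z-Cg$ is negative and satisfies \eqref{E:ineq}.
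\end{proof}

\subsection{Floating}

The matrices $A$ and $B$ are related by a quadratic identity. It is a case of the localization formula for piecewise polynomials on a fan~\cite{brion}, but it has a short direct proof.

\begin{lemma}\label{L:identity}
There are positive numbers $\alpha_i,\beta_i$, and linear forms $\nu$ and $\sigma$ with positive coefficients supported on $N$ and $S$ respectively, such that for all $r,s\in\R^n$,
\[
\nu(r)\nu(s)+\sum_{i\notin S}\beta_i(r-Br)_i(s-Bs)_i
=\sigma(r)\sigma(s)+\sum_{i\notin N}\alpha_i(r-Ar)_i(s-As)_i.
\]
\end{lemma}

\begin{proof}
By polarization, we may assume $r=s$. Let $d_{ij}=\det(u_i,u_j)$. We claim that
\[
\sum_{(i,j,k)}\frac{(r_id_{jk}+r_jd_{ki}+r_kd_{ij})^2}{d_{ij}\,d_{jk}\,d_{ki}}=0,
\]
where the sum is over all faces, listed counterclockwise. The face $(i,j,k)$ contributes the mixed term $2r_ir_j/d_{ij}$, which cancels against the other face incident to~$ij$. Its coefficient of $r_i^2$ is $(\cot\theta_{ik}-\cot\theta_{ij})/\|u_i\|^2$, where $\theta_{ij}$ is the angle from $u_i$ to~$u_j$. These coefficients telescope around vertex~$i$, which proves the claim.

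The boundaries of the north face, a down-face, an up-face, and the south face have $0$, $1$, $2$, and $3$ westward edges respectively. So the denominator is positive for the north face and the up-faces, and negative for the rest. The numerator is a positive multiple of $(r-Ar)_i^2$ for the down-face of~$i$, and of $(r-Br)_i^2$ for its up-face. In each polar face, the three coefficients $d_{jk},d_{ki},d_{ij}$ have the same sign.
\end{proof}

\begin{theorem}[{\cite[Conjecture~7.3]{eh}}]\label{T:float}
A generic triangulation is sinkable if and only if it is floatable.
\end{theorem}

\begin{proof}
By reflecting in the equator, we see that $\Gamma$ is floatable if and only if $\rho(B)<1$, and that it suffices to prove one implication. Suppose that $\rho(A)<1$ but $\lambda:=\rho(B)\ge1$. Let $r\ne0$ be a nonnegative vector with $Br=\lambda r$. It vanishes on~$S$.

Apply Lemma~\ref{L:identity} to $r$ and the solution $g$ of \eqref{E:system}. The right side is zero. Every term on the left is nonnegative, because $r\le Br$ and $g\le Bg$ outside~$S$. So every term vanishes. In particular, $r$ vanishes on~$N$.

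If $\lambda>1$, it follows that $g_i=(Bg)_i$ whenever $r_i>0$. Choose $i$ to maximize $t=r_i/g_i$. Then $\lambda r_i=(Br)_i\le t(Bg)_i=r_i$, a contradiction.

If $\lambda=1$, apply Lemma~\ref{L:identity} with $s=r$. Now the left side is zero, so $r=Ar$ outside~$N$. Both $r$ and $Ar$ vanish on~$N$, so $1$ is an eigenvalue of~$A$, again a contradiction.
\end{proof}

\begin{corollary}[{\cite[Conjecture~7.2]{eh}}]
If some great circle crosses no edge of a generic triangulation~$\Gamma$, then $\Gamma$ is sinkable.
\end{corollary}

\begin{proof}
If the circle passes through the poles, then one of its two longitudes misses~$\Gamma$, so the poles share a face. Otherwise, we shear the circle onto the equator. Let $V^+$ be the set of vertices with $z_i\ge0$, and let $V^-$ be its complement. Every edge lies in the closed northern or closed southern hemisphere. So the rows of $A$ in $V^+$ are supported in~$V^+$, and it suffices to bound the spectral radii of the two diagonal blocks $A^+$ and~$A^-$.

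On $V^-$, the vector $h=-z$ is positive and satisfies $A^-h<h$. For $V^+$, raise the subgraph induced by $V^+$ slightly, and extend it to a generic triangulation in the open northern hemisphere. That triangulation is floatable, and hence sinkable. Lemma~\ref{L:order} then provides a positive vector $h$ with $A^+h<h$.
\end{proof}

\section{Unsinkable Triangulations}\label{S:bad}

\subsection{Unsinkable From Every Direction}

Our first example is a chiral relative of the twisted icosahedra in \cite[Section~1.2]{eh}. Let $T$ be the group of twelve rotations generated by cyclic shifts of the coordinates and by changes of two signs. The orbit of $(0,1,\frac{1+\sqrt5}2)$ is the vertex set of a regular icosahedron. Keep its faces, but replace this vector by a variable vector $(a,b,c)$. The faces form three orbits, represented by the triangle $(a,b,c),(-a,-b,c),(c,a,b)$, by the cyclic shifts of $(a,b,c)$, and by the cyclic shifts of $(a,-b,-c)$. Up to sign, their determinants are
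\[
2c\,(bc-a^2),\qquad a^3+b^3+c^3-3abc,\qquad b^3+c^3-a^3+3abc.
\]
None of these vanishes when $0\le a\le2$, $b=4$, and $c>1$. This range includes a regular icosahedron. By Lemma~\ref{L:cover}, the orbit $\Gamma_c$ of $(2,4,c)$ is a full triangulation for every $c>1$. In the limit $\Gamma_1$, twelve faces degenerate.

\begin{theorem}\label{T:norot}
No full triangulation of the icosahedral graph that is sufficiently close to $\Gamma_1$ has a sinkable rotation. In particular, this holds for $\Gamma_c$ when $c-1$ is small and positive, and for its small generic perturbations.
\end{theorem}

\begin{proof}
We use six disjoint edges of $\Gamma_c$, two for each coordinate axis. For $\sigma=\pm1$, their endpoints and planes are as follows.
\[
\begin{array}{lll}
E_z^\sigma:&\pm(2,4\sigma,0)+(0,0,\sigma c),&\ell_z^\sigma:=2x-\sigma y=0,\\[2pt]
E_x^\sigma:&\pm(0,2,4\sigma)+(\sigma c,0,0),&\ell_x^\sigma:=2y-\sigma z=0,\\[2pt]
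E_y^\sigma:&\pm(4\sigma,0,2)+(0,\sigma c,0),&\ell_y^\sigma:=2z-\sigma x=0.
\end{array}
\]
For $\tau=\pm1$, the endpoint $(\tau c,2\sigma\tau,4\sigma)$ of $E_x^\tau$ forms a face with~$E_z^\sigma$. It lies on the side where $\ell_z^\sigma$ has sign~$\tau$. It stays on the corresponding side of that edge in every nearby full triangulation, because the face is positive. At $c=1$, this vertex is a combination of the endpoints of $E_z^\sigma$ with coefficients $9/4$ and $7/4$, in some order. The same statements hold after a cyclic shift of $x,y,z$.

Suppose that the theorem is false. Then some sequence of full triangulations tending to $\Gamma_1$ is sinkable from unit poles~$p_m$, and we may assume $p_m\to p$. Sinkability is an open condition on the pole, so we may also assume that each $p_m$ is generic. By Theorem~\ref{T:float}, the triangulations are sinkable from $-p_m$ as well.

Fix $q\in\{p,-p\}$, and let $h$ be given by Lemma~\ref{L:order} for the corresponding poles. Let $H(E)$ be the sum of $h$ over the two endpoints of an edge~$E$. If $\ell_z^\sigma(q)\ne0$, define the \emph{successor} of $E_z^\sigma$ to be $E_x^\tau$, where $\tau=-\sgn\ell_z^\sigma(q)$. Define the other successors by cyclic shifts. For large~$m$, one endpoint of the successor is separated from the pole by the plane of the original edge. So it satisfies the hypothesis of Lemma~\ref{L:order}, with coefficients tending to $9/4$ and $7/4$. Both coefficients exceed~$1$, so $H$ strictly increases from each edge to its successor. Thus \emph{there is no cycle of successors}.

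By symmetry and rescaling, assume $p=(x,y,1)$ with $|x|,|y|\le1$. Take $q=-\sigma p$. Both $E_y^+$ and $E_y^-$ have successor $E_z^\sigma$. Unless $2x=\sigma y$, that edge has successor $E_x^\tau$, where $\tau=\sigma\sgn(2x-\sigma y)$. Unless $2y=\tau$, the edge $E_x^\tau$ also has a successor, which closes a cycle. Hence for both values of $\sigma$,
\[
2x=\sigma y\qquad\text{or}\qquad 2y=\sigma\sgn(2x-\sigma y).
\]
Either alternative implies $\sigma y(2x-\sigma y)\ge0$. Summing over $\sigma$ gives $y=0$, and then either alternative gives $x=0$.

It remains to treat $p=(0,0,1)$. Name the vertices by their positions in $\Gamma_1$. The successor of $E_x^+$ is $E_y^+$, and
\begin{align*}
(4,1,2)&=\tfrac94(1,2,4)+\tfrac74(1,-2,-4),\\
(-1,2,-4)&=\tfrac78(4,1,2)+\tfrac98(-4,1,-2)-\tfrac72p.
\end{align*}
Applying Lemma~\ref{L:order} to $E_x^+$ and then to $E_y^+$ gives
\[
h(-1,2,-4)>\bigl(\tfrac{49}{32}-o(1)\bigr)\,h(1,-2,-4).
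\]
The half-turn about the $z$-axis belongs to~$T$, fixes~$p$, and exchanges these two vertices. So the same inequality holds with the two vertices exchanged, which is impossible.
\end{proof}

Longitudinally shellable triangulations are sinkable~\cite{ah}. So Theorem~\ref{T:norot} also gives a twelve-vertex replacement for the triangulation without a shelling direction in \cite[Theorem~4.3]{eh}.

\subsection{Unsinkable With Short Edges}

Erickson and Howard conjectured that edges of length at most $\pi/2$ guarantee sinkability. In fact, no bound on edge lengths does. Our example stacks many twisted layers in a thin belt around the equator.

\begin{theorem}
For every $\e>0$, there is a generic full triangulation that is not sinkable and whose edges are all shorter than~$\e$.
\end{theorem}

\begin{proof}
Fix a large integer $M$ and a much larger integer $m$. Let $\varphi=\pi/2M$ and $\delta=2\pi/m$. For $\alpha$ near $\varphi$, define
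\[
a=\frac{\sin\alpha}{\sin(2\alpha+\delta)}\quad<\quad b=\frac{\sin(\alpha+\delta)}{\sin(2\alpha+\delta)}.
\]
With $\beta=\alpha+\delta/2$, we have $4ab=\bigl(1-\sin^2(\delta/2)/\sin^2\beta\bigr)/\cos^2\beta$. This quantity increases with~$\alpha$ and tends to $1/\cos^2\alpha$ as $\delta\to0$. So we can choose $\alpha$ near $\varphi$ with $2\sqrt{ab}\cos\varphi=1$.

For $j\in\mathbb Z_m$ and $|k|\le M$, place a vertex $(j,k)$ at $(\cos\theta,\sin\theta,z_k)$, where $\theta=k\alpha+j\delta$ and $z_{-k}=-z_k$. For $|k|<M$, the edge from $(j,k-1)$ to $(j+1,k+1)$ forms an up-face with $(j,k)$ and a down-face with $(j+1,k)$. Add the up-faces $(j,M-1),(j,M),(j+1,M)$, in which $(j,M)$ is the middle vertex, and their images under $(j,k)\mapsto(-j,-k)$. These triangles form a combinatorial annulus bounded by the layers $k=\pm M$. They are all positive exactly when
\begin{equation}\label{E:belt}
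bz_{k-1}+az_{k+1}<z_k<az_{k-1}+bz_{k+1}\quad(0\le k<M),
\qquad (a+b)z_{M-1}<z_M.
\end{equation}
For the last condition we used $a+b=\sin\delta/(\sin(\alpha+\delta)-\sin\alpha)$.

Let $r=\sqrt{b/a}>1$, and start with the increasing sequence $z_k=r^{|k|}\sin k\varphi$. For $k\ge1$, the left inequality in \eqref{E:belt} holds with equality, so the right one holds strictly. Both are strict for $k=0$. The last condition holds because $(a+b)/(2\sqrt{ab})<r$. Decreasing $z_2,\dots,z_M$ slightly, in that order, makes all the inequalities strict. We then increase $\alpha$ slightly, so that \eqref{E:belt} still holds and $\lambda:=2\sqrt{ab}\cos\varphi>1$.

Scale all heights by a small positive factor, so that every edge has length $O(1/M)$. Fill each polar cap with closely spaced copies of its boundary layer, triangulating the convex quadrilaterals between them and the final small polygon. Points near the poles are covered once, so Lemma~\ref{L:cover} shows that we have a full triangulation. Its edges are shorter than $\e$ if $M$ is large.

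Let $f(j,k)=(a/b)^{k/2}\cos k\varphi$ on the annulus, and let $f=0$ elsewhere. For $|k|<M$,
\[
(Af)(j,k)=a\,f(j-1,k-1)+b\,f(j,k+1)=\lambda f(j,k).
\]
So $Af>f$ on the support of~$f$, and this inequality survives a small generic perturbation. Hence $\rho(A)>1$, and Theorem~\ref{T:spectral} completes the proof.
\end{proof}

\section{Open Problems}\label{S:open}

Theorem~\ref{T:norot} shows that one step does not always suffice to push a triangulation into the hemisphere opposite its axis, whereas $O(n)$ steps always reach a hemisphere. Does a constant number suffice? The lower bound of Theorem~\ref{T:lower} does not apply to this question.

Our morphs have optimal length, but their coordinates can require high precision, and we do not bound their bit complexity. The logarithmic factor in Theorem~\ref{T:main} comes only from the planar algorithm and would disappear with any improvement there.

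Finally, two questions of Erickson and Howard are not addressed here. One is whether system \eqref{E:system} is generically non-singular \cite[Conjecture~7.5]{eh}, although sinking no longer depends on the answer. The other is whether morphs exist when edges may be longer than a semicircle.

\begin{thebibliography}{99}\small

\bibitem{alamdari} S.~Alamdari, P.~Angelini, F.~Barrera-Cruz, T.~M. Chan, G.~Da~Lozzo, G.~Di~Battista, F.~Frati, P.~Haxell, A.~Lubiw, M.~Patrignani, V.~Roselli, S.~Singla, and B.~T. Wilkinson. How to morph planar graph drawings. \emph{SIAM J. Comput.} 46(2):824--852, 2017.

\bibitem{ay} N.~Alon and R.~Yuster. Matrix sparsification and nested dissection over arbitrary fields. \emph{J. ACM} 60(4):25, 2013.

\bibitem{ah} M.~Awartani and D.~W. Henderson. Spaces of geodesic triangulations of the sphere. \emph{Trans. Amer. Math. Soc.} 304(2):721--732, 1987.

\bibitem{brion} M.~Brion. The structure of the polytope algebra. \emph{T\^ohoku Math. J.} 49(1):1--32, 1997.

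\bibitem{cairns-plane} S.~S. Cairns. Deformations of plane rectilinear complexes. \emph{Amer. Math. Monthly} 51(5):247--252, 1944.

\bibitem{cairns-sphere} S.~S. Cairns. Isotopic deformations of geodesic complexes on the 2-sphere and on the plane. \emph{Ann. Math.} 45(2):207--217, 1944.

\bibitem{cerf} J.~Cerf. A proof of Cairns' conjecture about geodesic triangulations of the 2-sphere. arXiv:2609.10586, 2026.

\bibitem{torus} E.~W. Chambers, J.~Erickson, P.~Lin, and S.~Parsa. How to morph graphs on the torus. \emph{Proc. 32nd SODA}, 2021.

\bibitem{dg} G.~Das and M.~T. Goodrich. On the complexity of optimization problems for 3-dimensional convex polyhedra and decision trees. \emph{Comput. Geom.} 8(3):123--137, 1997.

\bibitem{eh} J.~Erickson and C.~Howard. Shelling and sinking graphs on the sphere. \emph{Proc. 41st SoCG}, LIPIcs 332, article 47, 2025. Full version arXiv:2504.05098.

\bibitem{floater} M.~S. Floater. One-to-one piecewise linear mappings over triangulations. \emph{Math. Comp.} 72:685--696, 2003.

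\bibitem{fm} A.~Fournier and D.~Y. Montuno. Triangulating simple polygons and equivalent problems. \emph{ACM Trans. Graph.} 3(2):153--174, 1984.

\bibitem{klemz} B.~Klemz. Convex drawings of hierarchical graphs in linear time, with applications to planar graph morphing. \emph{Proc. 29th ESA}, LIPIcs 204, 57:1--57:15, 2021.

\bibitem{kl} S.~G. Kobourov and M.~Landis. Morphing planar graphs in spherical space. \emph{J. Graph Algorithms Appl.} 12(1):113--127, 2008.

\bibitem{lrt} R.~J. Lipton, D.~J. Rose, and R.~E. Tarjan. Generalized nested dissection. \emph{SIAM J. Numer. Anal.} 16(2):346--358, 1979.

\bibitem{hyperbolic} Yanwen Luo and Yuan Luo. Morphing graphs on hyperbolic surfaces. arXiv:2607.21469, 2026.

\bibitem{tutte} W.~T. Tutte. How to draw a graph. \emph{Proc. London Math. Soc.} 13:743--767, 1963.

\end{thebibliography}
\end{document}
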